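\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{vanlemma}{Vanishing Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\g{{\mathfrak g}}
\def\se{{\mathsf e}}
\def\sff{{\mathsf f}}
\def\s{{\sigma}}
\def\l{{\lambda}}
\def\ev{{\mathrm{ev}}}
\DeclareMathOperator{\Pf}{Pfaffian}
\DeclareMathOperator{\stab}{stab}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The cotangent bundle of the Lagrangian Grassmannian]
{Quantum Cohomology of the Cotangent Bundle of the Lagrangian Grassmannian}
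\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $LG$ be the Lagrangian Grassmannian. We present the equivariant
quantum cohomology ring of $T^*LG$ by explicit quadratic relations, and
prove that the Pfaffian Giambelli formula holds in this ring without
correction, although curves of every degree contribute to the product.
The theorem of Kresch and Tamvakis on $QH^*(LG)$ and its equivariant
extension are obtained in the limit where the weight of the cotangent
fibers tends to infinity. We also prove a Giambelli formula and a
presentation for the cotangent bundle of every cominuscule flag variety.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
To compute in the small quantum cohomology ring of a homogeneous space
$X=G/P$, one wants a {\em presentation} of the ring and a
{\em quantum Giambelli formula}, which writes each Schubert class in terms
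of the generators. Bertram \cite{Be} found the quantum Giambelli formula
for Grassmannians of type $A$. Kresch and Tamvakis \cite[Thm.\ 1]{KT1} solved
both problems for the Lagrangian Grassmannian $LG$. They showed that the
quadratic relations and the formula for two-part Schubert classes each gain
one term linear in $q$, while Pragacz's Pfaffian formula \cite{P} for the
other classes is unchanged.

This theorem has been extended to the other isotropic Grassmannians
\cite{KT2}, \cite{BKT1}, \cite{BKT2}, and by Ikeda, Mihalcea and Naruse
\cite{IMN} to the equivariant ring $QH_T^*(LG)$. For related work in quantum
$K$-theory, see \cite{BCP}, \cite{IKNY}. From the point of view of Peterson's
presentation (see \cite{C}) and of mirror symmetry \cite{PR}, \cite{SW}, the
Pfaffian formula says that Schubert classes are Pl\"ucker coordinates on the
Langlands dual variety.

The ring $QH^*_T(X)$ is itself a degeneration of a richer one. Let
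$\T=T\times\C^*$ act on the cotangent bundle $T^*X$, the second factor
scaling the fibers with weight $\hbar$. Equivariant Gromov--Witten theory of
$T^*X$ defines a product $*$ on
\[
QH(T^*X)=H^*_\T(X,\Q)\otimes\Q[[q]].
\]
We use complex degrees, so that $\deg\hbar=1$, while $\deg q=0$. Curves of all
degrees contribute to this product, and $QH^*_T(X)$ retains only the
top power of $\hbar$ in each coefficient of $q^d$ (see \S\ref{limit}).
Multiplication by divisors was determined by Braverman, Maulik and Okounkov
\cite{BMO} for $G/B$, and by Su \cite{Su} for $G/P$; see \cite{CCCL} for
the action of shift operators. Presentations are known in type $A$
\cite{MO}, \cite{GRTV} and for $G/B$ \cite{BMO}, \cite{LSX}. We know of no
earlier presentation or Giambelli formula for $T^*LG$. Our purpose is to lift
the whole of the Kresch--Tamvakis theorem to this ring.

Let $LG=LG(n,2n)$, and let $T\subset Sp_{2n}$ act on $\C^{2n}$ with weights
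$\pm t_1,\ldots,\pm t_n$. There is an equivariant Schubert class $\s_\l$ for
each strict partition $\l$ with $\l_1\leqslant n$; our conventions are
given in \S\ref{lagr}. We write $\l=(\l_1>\cdots>\l_r\geqslant0)$ with
$r$ even, and extend the classes $\s_{k,l}$, $n\geqslant k>l\geqslant 0$, to
an alternating matrix. Let $c_k$ be the equivariant Chern
classes of the dual of the tautological subbundle $S$, and put
\[
c(u)=\sum_{k=0}^nc_ku^{n-k},\qquad
\ov c(u)=(-1)^nc(-u-\hbar),\qquad
\varphi_k(u)=\prod_{k<i\leqslant n}(u-t_i).
\]
Regarding $c_1,\ldots,c_n$ as variables, define
\begin{multline}
\label{Fdef}
F(u,v)=c(u)c(v)
+\frac{\hbar q}{1-q^2}\cdot\frac{\ov c(u)c(v)-c(u)\ov c(v)}{u-v}\\
+\frac{\hbar q^2}{1-q^2}\cdot\frac{c(u)c(v)-\ov c(u)\ov c(v)}{u+v+\hbar}.
\end{multline}
Both divisions are exact, so $F$ is a polynomial over the ring
\[
\Lambda=\Z[t_1,\ldots,t_n,\hbar,q,(1-q^2)^{-1}].
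\]

\begin{thm}
\label{lgthm}
The $\Lambda$-span of the Schubert classes is a subring of $QH(T^*LG)$.
It is the quotient of $\Lambda[c_1,\ldots,c_n]$ by the $n$ relations obtained
by equating coefficients in
\begin{multline}
\label{rel}
c(u)c(-u)-q^2\,\ov c(u)\ov c(-u)
+\hbar q\,\frac{\ov c(u)c(-u)-c(u)\ov c(-u)}{2u}\\
=(1-q^2)\prod_{i=1}^n(t_i^2-u^2).
\end{multline}
The Schubert classes are determined by the Giambelli formulas
\begin{equation}
\label{giam1}
\sum_{k,l=0}^n\s_{k,l}\,\varphi_k(u)\varphi_l(v)
=\frac{v-u}{v+u}\,\bigl(F(u,v)-\varphi_0(u)\varphi_0(v)\bigr)
\end{equation}
and
\begin{equation}
\label{giam2}
\s_\l=\Pf[\s_{\l_i,\l_j}]_{1\leqslant i<j\leqslant r}.
\end{equation}
All products here are taken in $QH(T^*LG)$.
\end{thm}

If we let $\hbar\to\infty$ with $q\hbar^{n+1}$ fixed, we get a
presentation of $QH_T^*(LG)$ and the Pfaffian formula of \cite{IMN}. Setting
also $t=0$ gives \cite[Thm.\ 1]{KT1}. Neither result is used in our proof.

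Formula (\ref{giam2}) is an instance of a theorem valid in all Lie types.
Let $X$ be a cominuscule flag variety. Its Schubert classes $\s_\mu$ are
indexed by the weights of a minuscule representation $V$ of the Langlands dual
Lie algebra. On the big cell of the closed orbit $X^\vee\subset\bP(V)$, each
Pl\"ucker coordinate $p_\mu$ is a polynomial $P_\mu$ in $\dim X$ of these
coordinates, which we call {\em basic} (\S\ref{plucker}). For Grassmannians
of type $A$, the polynomial $P_\mu$ is Giambelli's determinant of hooks, and for
maximal isotropic Grassmannians it is a Pfaffian. Let $\s_\delta$ be the class
of the Schubert divisor.

\begin{thm}
\label{cominthm}
Let $X$ be any cominuscule flag variety.

{\em (a)} Every Schubert class $\s_\mu$ is the value of $P_\mu$ on the basic
Schubert classes, computed in $QH(T^*X)$.

{\em (b)} Write $\s_\delta*\s_\nu=\sum_\mu C_\nu^\mu\s_\mu$. As an algebra over
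$H_\T^*(\mathrm{pt},\Q)\otimes\Q[[q]]$, the ring $QH(T^*X)$ is presented by
the basic coordinates $p_\nu$ and the relations
$p_\delta p_\nu=\sum_\mu C_\nu^\mu P_\mu$, one for each basic $\nu$.
\end{thm}

The coefficients $C_\nu^\mu$ are determined by Su's formula. For maximal
orthogonal Grassmannians we also give relations in closed form. We make no
claim for spaces $G/P$ which are not cominuscule.

The argument of \cite{KT1} uses Quot schemes, and that of \cite{IMN} uses the
Chevalley formula. Ours is an induction on $\dim X$. A root vector of weight
$\beta$ becomes invariant when $\hbar=-\beta$, and its fiber under the moment
map of $T^*X$ is a smaller cominuscule variety. We prove that restriction to
this fiber respects quantum products. By induction, the error in the Giambelli
formula is then divisible at each fixed point by $\dim X+1$ linear forms, which
is more than its degree allows. Playing divisibility by $\hbar$ against a
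degree bound is a technique of \cite{BMO} and \cite{MO}, and our other
divisibility conditions resemble the Feigin--Odesskii wheel conditions in
their geometric form \cite{Z}. In the proof of Theorem \ref{lgthm} the degree
count leaves two power series undetermined, one for $n=1$ and one for $n=2$.
We take these from \cite{Su}.

Section \ref{classical} contains the facts we need about Schubert classes and
the polynomials $P_\mu$. We describe the fibers of the moment map in Section
\ref{fibers}, and prove the restriction and vanishing statements in Section
\ref{maps}. The two theorems are proved in Section \ref{proofs}. Section
\ref{conseq} treats the limit $\hbar\to\infty$, arbitrary polynomials in
Chern classes, and orthogonal Grassmannians.

\section{Schubert classes and Pl\"ucker polynomials}
\label{classical}

\subsection{Cominuscule varieties}
Let $G$ be a connected reductive group with Lie algebra $\g$, opposite Borel
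subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$, roots $R$
and simple roots $\alpha_i$. Fix a dominant coweight $\varpi$ such that
$\pa\varpi\gamma\in\{0,\pm1\}$ for all $\gamma\in R$, and
$\pa\varpi{\alpha_i}\neq0$ for at most one $i$. Let $P\supset B$ be the
associated parabolic subgroup. Then $X=G/P$ is a cominuscule variety or a
point.

The $T$-fixed points $x_\mu$ of $X$ are indexed by $\mu\in W\varpi$. Put
\[
R(\mu)=\{\gamma\in R\ |\ \pa\mu\gamma=1\}.
\]
We regard the cotangent bundle $\Omega=\Omega_X$ as a subbundle of the trivial
bundle $\g\times X$, on which $\C^*$ acts with weight $\hbar$. Its fiber at
$x_\mu$ is spanned by the root vectors $\xi_\gamma$ with $\gamma\in R(\mu)$.
Writing $a|_\mu$ for the restriction of a class to $x_\mu$, and $e$ for the
Euler class, we have
\[
e(\Omega)|_\mu=\prod_{\gamma\in R(\mu)}(\hbar+\gamma).
\]

Every $\mu\in W\varpi$ is reached from $\varpi$ by a sequence of simple
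reflections, each of which subtracts a simple coroot. The number $|\mu|$ of
steps is the degree of the Schubert class $\s_\mu=[\ov{B^-x_\mu}]$, and is at
most $\dim X$. The group $W$ acts on $H_\T^*(X)$ by
$(wa)|_{w\mu}=w(a|_\mu)$, and the standard formula for this left action (see
\cite[\S3]{MNS}) reads
\begin{equation}
\label{left}
s_i\s_\mu=\begin{cases}
\s_\mu-\alpha_i\,\s_{\mu+\alpha_i^\vee}&\text{if }\pa\mu{\alpha_i}=-1,\\
\s_\mu&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Pl\"ucker polynomials}
\label{plucker}
The representation $V$ of the Langlands dual Lie algebra with highest weight
$\varpi$ has a basis $v_\mu$, $\mu\in W\varpi$, in which the Chevalley
generators act as follows \cite{G}. If $\pa\mu{\alpha_i}=1$, then
$\sff_iv_\mu=v_{\mu-\alpha_i^\vee}$ and $\se_iv_{\mu-\alpha_i^\vee}=v_\mu$.
All other matrix entries of $\se_i$ and $\sff_i$ are zero. Let $p_\mu$ be the
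coordinates in this basis.

Let $\cC$ be the orbit of $v_\varpi$ under the group generated by the operators
$\exp(z\sff_i)=1+z\sff_i$. This is the big cell of $X^\vee$, placed in the
chart $p_\varpi=1$. It is parametrized by
$\exp(\sum z_\gamma\sff_\gamma)v_\varpi$, where $\gamma$ runs over $R(\varpi)$
and $\sff_\gamma$ has weight $-\gamma^\vee$. We call the weights
$\varpi-\gamma^\vee$, $\gamma\in R(\varpi)$, {\em basic}. On $\cC$, the function
$p_{\varpi-\gamma^\vee}$ is a nonzero multiple of $z_\gamma$ plus a polynomial
in the variables attached to coroots of smaller height. Thus the basic $p_\nu$
are free coordinates on $\cC$, and $\cC$ is cut out by equations
$p_\mu=P_\mu$, where $P_\mu$ is a polynomial over $\Q$ in the basic
coordinates. With $\deg p_\nu=|\nu|$, it is homogeneous of degree $|\mu|$.

For a commutative $\Q$-algebra $A$, let $\cC(A)\subset A\otimes V$ be the set of
solutions of these equations. It is stable under $1+z\sff_i$ for all $z\in A$.
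If we put $\Psi=\sum_\mu\s_\mu v_\mu$, then (\ref{left}) becomes
\begin{equation}
\label{psi}
s_i\Psi=(1-\alpha_i\sff_i)\Psi,
\end{equation}
where $s_i$ acts on the coefficients of $\Psi$.

\subsection{The Lagrangian case}
\label{lagr}
For $G=Sp_{2n}$ we take $\alpha_0=2t_1$ and $\alpha_i=t_{i+1}-t_i$ for
$1\leqslant i<n$. A strict partition $\l$ corresponds to the coweight $\mu$ with
$\pa\mu{t_i}=-1/2$ if $i$ is a part of $\l$, and $\pa\mu{t_i}=1/2$ otherwise.
The fiber of $S$ at $x_\varpi$ has weights $t_1,\ldots,t_n$, so
$c(u)|_\varpi=\varphi_0(u)$. The basic weights are the partitions with one or
two nonzero parts. The operator $\sff_0$ adds a part $1$, and for $i>0$ the
operator $\sff_i$ changes a part $i$ to $i+1$.

\begin{prop}
\label{pfprop}
For $X=LG$ we have $P_\l=\Pf[p_{\l_i,\l_j}]_{1\leqslant i<j\leqslant r}$.
\end{prop}

\begin{proof}
Identify $V$ with the even part of the exterior algebra on
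$\theta_0,\ldots,\theta_n$, by $v_\l=\theta_{\l_1}\cdots\theta_{\l_r}$. For
$i>0$, the operator $1+z\sff_i$ is the algebra automorphism
$\theta_i\mapsto\theta_i+z\theta_{i+1}$. For $i=0$ it is this automorphism
followed by multiplication by $\exp(z\theta_1\theta_0)$. Hence each point of
$\cC$ has the form $\exp(\sum_{k>l}p_{k,l}\theta_k\theta_l)$, and the
coefficients of such an exponential are the stated Pfaffians.
\end{proof}

The next identity is a form of the classical two-part formula of Kazarian and
Ikeda (see \cite{I}). We include a proof in our conventions.

\begin{prop}
\label{tworow}
In $H_T^*(LG)$, with the cup product,
\[
\sum_{k,l=0}^n\s_{k,l}\,\varphi_k(u)\varphi_l(v)
=\frac{v-u}{v+u}\,\bigl(c(u)c(v)-\varphi_0(u)\varphi_0(v)\bigr).
\]
\end{prop}

\begin{proof}
Both sides vanish at $x_\varpi$, so it suffices to show that their difference is
$W$-invariant. The polynomial $c(u)$ is invariant. The reflection $s_i$ sends
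$\varphi_i$ to $\varphi_i+\alpha_i\varphi_{i+1}$ and fixes the other
$\varphi_k$. By (\ref{left}), it subtracts $\alpha_i$ times row and column $i$ of
the matrix $(\s_{k,l})$ from row and column $i+1$, and in addition
$s_0\s_{1,0}=\s_{1,0}-\alpha_0$. Thus both sides are fixed by $s_i$ for $i>0$,
while $s_0$ changes the left-hand side by
\[
-\alpha_0\bigl(\varphi_1(u)\varphi_0(v)-\varphi_0(u)\varphi_1(v)\bigr)
=-2t_1(v-u)\varphi_1(u)\varphi_1(v).
\]
It changes the right-hand side by the same amount, since
$(u+t_1)(v+t_1)-(u-t_1)(v-t_1)=2t_1(u+v)$.
\end{proof}

\section{Fibers of the moment map}
\label{fibers}

Let $\beta\in R(\varpi)$ be a dominant root. Let $G'\supset T$ be the Levi
subgroup whose simple roots are the $\alpha_i$ orthogonal to $\beta$, let $W'$
be its Weyl group, and put $X'=G'x_\varpi$. The pair $(G',\varpi)$ again
satisfies our hypotheses, and $\dim X'<\dim X$.

The $B$-stable Schubert varieties indexed by $W'\varpi$ are exactly the Schubert
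varieties of $X'$. The classes $\s_\mu$ form the dual basis to the $B$-stable
Schubert varieties, so $\s_\mu$ restricts to the corresponding Schubert class of
$X'$ if $\mu\in W'\varpi$, and to zero otherwise. Using primes for the objects
attached to $X'$, we therefore have
\begin{equation}
\label{psires}
\Psi|_{X'}=\Psi'\qquad\text{and}\qquad\cC'\subset\cC.
\end{equation}
Unless $X'$ is a point, it contains the Schubert line of $X$, so curves have the
same degree in $X'$ and in $X$.

Let $N$ be the normal bundle of $X'$ in $X$, and let $\cQ=(\g\times X)/\Omega$.
Let $\T'\cong T$ be the kernel of the character $\hbar+\beta$ of $\T$. The root
vector $\xi_\beta$ defines a $\T'$-invariant section $\ov\xi_\beta$ of $\cQ$,
whose zero scheme is the fiber of the moment map $T^*X\to\g$ over $\xi_\beta$.

\begin{prop}
\label{fiberprop}
{\em (a)} The point $x_\mu$ lies in $X'$ if and only if $\beta\in R(\mu)$.

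{\em (b)} The zero scheme of $\ov\xi_\beta$ is the smooth variety $X'$.

{\em (c)} The class of $N\oplus(N^*\otimes\C_\hbar)$ in $K_{\T'}(X')$ is pulled
back from a point.
\end{prop}

\begin{proof}
Since $\beta$ is dominant, subtracting $\alpha_i^\vee$ from $\mu$ lowers
$\pa\mu\beta$, unless $\alpha_i$ is orthogonal to $\beta$, when it leaves it
unchanged. This gives (a).

Put $R_k=\{\gamma\in R\ |\ \pa{\beta^\vee}\gamma=k\}$, so that $R_0$ is the root
system of $G'$. Let $x_\mu\in X'$. For $\gamma\in R_k$, the vector
$s_\beta\gamma=\gamma-k\beta$ is a root, and hence $|\pa\mu\gamma-k|\leqslant1$.
It follows that

\smallskip
(i) $R_2\subset R(\mu)\subset R_0\cup R_1\cup R_2$;

(ii) the involution $\gamma\mapsto\beta-\gamma$ of $R_1$ exchanges
$R_1\cap R(\mu)$ with its complement.

\smallskip
The span of the $\xi_\gamma$ with $\gamma\in R_2$ is $G'$-stable and contains
$\xi_\beta$. By (i) it lies in the fiber of $\Omega$ at $x_\varpi$, so
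$\ov\xi_\beta$ vanishes on $X'$. The fiber of $N$ at $x_\mu$ has a basis
$\xi_{-\gamma}$, with $\gamma\in R(\mu)\cap(R_1\cup R_2)$. The derivative of
$\ov\xi_\beta$ sends $\xi_{-\gamma}$ to the class of
$\pm[\xi_{-\gamma},\xi_\beta]$. These brackets are nonzero, because
$\pa{\beta^\vee}\gamma>0$, and they have distinct weights $\beta-\gamma$, none of
which is in $R(\mu)$. So the derivative is injective on $N$ at $x_\mu$, and the
zero scheme agrees with $X'$ near this point. The locus where the two
differ is closed and $T$-stable, and by (a) it has no fixed point. It is
therefore empty, proving (b).

The $\T'$-weights of $N\oplus(N^*\otimes\C_\hbar)$ at $x_\mu$ are $-\gamma$ and
$\hbar+\gamma=-(\beta-\gamma)$, for $\gamma\in R(\mu)\cap(R_1\cup R_2)$. The
contribution of $R_2$ is independent of $\mu$ by (i), and that of $R_1$ is the
set $-R_1$ by (ii). Now (c) follows, because restriction to the fixed points is
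injective on $K_{\T'}(X')$.
\end{proof}

\section{Stable maps to the cotangent bundle}
\label{maps}

\subsection{The quantum product}
Let $M_d=\ov M_{0,3}(X,d)$. This is a smooth proper Deligne--Mumford stack of
dimension $\dim X+dm$, where $m$ is the Fano index of $X$ (see \cite{FP}). Denote
by $\pi$ the projection from the universal curve, by $f$ the universal map and
by $z_3$ the third marked point. The sheaf $\cO(-z_3)$ has no cohomology on a
curve of genus zero. Hence the sequence
$0\to\Omega\to\g\otimes\cO\to\cQ\to0$ shows that $f^*\Omega(-z_3)$ has no
sections on any fiber of $\pi$, and that
\[
\cE_d:=R^1\pi_*\bigl(f^*\Omega(-z_3)\bigr)\cong\pi_*\bigl(f^*\cQ(-z_3)\bigr)
\]
is a vector bundle of rank $dm$.

The $\C^*$-fixed stable maps to $T^*X$ form the stack $M_d$, with virtual normal
bundle $R\pi_*f^*\Omega=\ev_3^*\Omega-\cE_d$. The Poincar\'e pairing of $T^*X$ is
$\int_Xab/e(\Omega)$. Virtual localization \cite{GP} thus gives the usual formula
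\begin{equation}
\label{product}
a*b=\sum_{d\geqslant0}q^d\,(\ev_3)_*
\bigl(\ev_1^*a\cdot\ev_2^*b\cdot e(\cE_d)\bigr).
\end{equation}
All the data in (\ref{product}) are $G$-equivariant, so $W$ acts on $QH(T^*X)$ by
ring automorphisms. The following fact is well known (see \cite{BMO}).

\begin{lemma}
\label{modh}
Modulo $\hbar$, the product $*$ is the cup product.
\end{lemma}

\begin{proof}
For $d>0$, the differential of $f$ gives a map
$\cE_d\to R^1\pi_*\omega_\pi\otimes\C_\hbar=\cO\otimes\C_\hbar$. On each fiber it
is Serre dual to $1\mapsto df\neq0$, so it is surjective. Therefore $\hbar$
divides $e(\cE_d)$.
\end{proof}

\subsection{Restriction to a fiber}
We return to the notation of Section \ref{fibers}. The proof of the next result
is similar in spirit to the functoriality argument for the quantum Lefschetz
theorem in \cite{KKP}.

\begin{prop}
\label{restrict}
Restriction from $H^*_\T(X)$ to $H^*_{\T'}(X')$ defines a ring homomorphism
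\[
\rho_\beta\colon QH(T^*X)\longrightarrow QH(T^*X')/(\hbar+\beta).
\]
\end{prop}

\begin{proof}
We work $\T'$-equivariantly. The map $\ev_3$ is smooth, since it is
$G$-equivariant and $X$ is homogeneous. So $Y=\ev_3^{-1}(X')$ is smooth, and the
restriction of (\ref{product}) to $X'$ may be computed on $Y$.

Over $Y$, the section $f^*\ov\xi_\beta$ of $f^*\cQ$ vanishes at $z_3$, and so it
defines an invariant section of $\cE_d|_Y$. By Proposition \ref{fiberprop}(b), the
zero scheme of the latter is the smooth stack $M'_d=\ov M_{0,3}(X',d)$, which is
empty if $X'$ is a point and $d>0$. Let $\iota\colon M'_d\to Y$ be the inclusion.
Its normal bundle is $\cN=\pi_*(f^*N(-z_3))$, and $R^1\pi_*(f^*N(-z_3))=0$
because $N$ is globally generated. The excess intersection formula
\cite[\S6.3]{F} gives
\[
e(\cE_d|_Y)=\iota_*\,e(\iota^*\cE_d/\cN).
\]

The additive map $\Phi(E)=R\pi_*(f^*E(-z_3))$ from $K_{\T'}(X')$ to
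$K_{\T'}(M_d')$ kills all classes pulled back from a point. Since
$\Omega_X|_{X'}=\Omega_{X'}+N^*\otimes\C_\hbar$, Proposition \ref{fiberprop}(c)
yields
\[
\iota^*\cE_d-\cN=-\Phi(\Omega_X|_{X'}+N)=-\Phi(\Omega_{X'})=\cE_d'.
\]
Hence $e(\cE_d|_Y)=\iota_*e(\cE'_d)$. By the projection formula, (\ref{product})
for $X$ restricts to (\ref{product}) for $X'$.
\end{proof}

\begin{vanlemma}
Let $I$ be a $W$-stable subset of $QH(T^*X)$. Suppose that for every $a\in I$,
the restriction $a|_\varpi$ is divisible by $\hbar$, and $\rho_\beta(a)=0$ for
all dominant roots $\beta\in R(\varpi)$. Then every homogeneous element of $I$ of
degree at most $\dim X$ is zero. A $W$-invariant element of $I$ of degree
$\dim X+1$ lies in $\Q[[q]]\cdot\hbar\,e(\Omega)$.
\end{vanlemma}

\begin{proof}
Let $a\in I$ and $\mu\in W\varpi$. Since $I$ is $W$-stable, $\hbar$ divides
$a|_\mu$. Given $\gamma\in R(\mu)$, choose $w\in W$ such that $\beta=w\gamma$ is
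dominant. Then $\pa\varpi\beta\geqslant\pa{w\mu}\beta=1$, so $\beta\in R(\varpi)$,
and $x_{w\mu}\in X'$ by Proposition \ref{fiberprop}(a). As $\rho_\beta(wa)=0$, the
element $w(a|_\mu)=(wa)|_{w\mu}$ is divisible by $\hbar+\beta$. So $a|_\mu$ is
divisible by $\hbar+\gamma$.

The linear forms $\hbar$ and $\hbar+\gamma$, for $\gamma\in R(\mu)$, are pairwise
coprime. Their product $\hbar\,e(\Omega)|_\mu$, of degree $\dim X+1$, therefore
divides the coefficient of each power of $q$ in $a|_\mu$. Both assertions follow,
since a class is determined by its restrictions to the fixed points, and $W$
permutes these transitively.
\end{proof}

\section{The Giambelli formula and the ring presentation}
\label{proofs}

\subsection{Proof of Theorem \ref{cominthm}}
We prove (a) by induction on $\dim X$, the case of a point being trivial. Let $I$
be the ideal of $QH(T^*X)$ generated by the differences
$E_\mu=\s_\mu-P_\mu(\Psi)$, where $P_\mu$ is evaluated with the quantum product.
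A ring homomorphism $QH(T^*X)\to A$ kills $I$ exactly when it sends $\Psi$ into
$\cC(A)$.

Take first $A=QH(T^*X)/I$. By (\ref{psi}), the image of $s_i\Psi$ lies in
$\cC(A)$, so $s_iI\subset I$. Thus $I$ is $W$-stable. Next, restriction to
$x_\varpi$ modulo $\hbar$ is a ring homomorphism by Lemma \ref{modh}. It sends
$\Psi$ to $v_\varpi\in\cC$, and so it kills $I$. Finally, each $\rho_\beta$ kills
$I$, by Proposition \ref{restrict}, equation (\ref{psires}) and the inductive
hypothesis. Since $E_\mu$ has degree $|\mu|\leqslant\dim X$, the Vanishing Lemma
gives $E_\mu=0$.

For (b), let $\cR$ be the graded algebra with the stated presentation. By (a),
there is a surjection $\cR\to QH(T^*X)$. Reduce modulo all the equivariant
parameters. By Lemma \ref{modh}, the $C_\nu^\mu$ become the coefficients of the
classical Chevalley formula. For cominuscule $X$ this formula reads
$\s_\delta\Psi=\se\Psi$, where $\se=\sum m_i\se_i$, with $m_i=1$ for long roots
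$\alpha_i$ and $m_i=2$ for short ones. The reduced relations are thus
\[
(\se p)_\nu-(\se p)_\varpi\,p_\nu=0\qquad(p\in\cC,\ \nu\text{ basic}).
\]
As in \cite{AC}, they define the zero scheme of the vector field induced by $\se$
on $\cC$. Since $\se$ is a regular nilpotent element, $[v_\varpi]$ is its only zero
on $X^\vee$. The length of the zero scheme is then the Euler characteristic of
$X^\vee$, which is $\#W\varpi$. By the graded Nakayama lemma, $\cR$ is spanned by
$\#W\varpi$ elements. It surjects onto a free module of this rank, so the
surjection is an isomorphism. \qed

\subsection{Products of two Chern classes}
In this subsection juxtaposition of classes denotes the cup product. We need one
consequence of Su's theorem \cite{Su}, which we recall in our conventions. Let
$\stab(w)$ be the stable class of the coset $wW_P$, and put $\wt q=(-1)^mq$. For
$\gamma\in R(\varpi)$, let $d_\gamma$ be $1$ if $\gamma$ is long and $2$ if it is
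short, and put $\epsilon_\gamma=\prod_\alpha(s_\gamma\alpha)/\alpha$, the product
over the positive roots with $\pa\varpi\alpha=0$. Then
\begin{multline*}
\s_\delta*\stab(w)-\s_\delta\stab(w)\\
=-\hbar\sum_{\gamma\in R(\varpi)}
\frac{d_\gamma\,\wt q^{\,d_\gamma}}{1-\wt q^{\,d_\gamma}}
\bigl(\stab(ws_\gamma)+\epsilon_\gamma\stab(w)\bigr).
\end{multline*}
Up to a common sign, the stable classes are the homogenized
Chern--Schwartz--MacPherson classes of the Schubert cells \cite{AMSS}, so their sum
is $\pm e(\Omega)$. Summing over $w$ gives
\begin{equation}
\label{su}
\s_\delta*e(\Omega)-\s_\delta\,e(\Omega)=\hbar\,\eta\,e(\Omega),\qquad
\eta=-\sum_{\gamma\in R(\varpi)}
\frac{d_\gamma\,\wt q^{\,d_\gamma}}{1-\wt q^{\,d_\gamma}}(1+\epsilon_\gamma).
\end{equation}

Put $\kappa=q/(1-q)$ and $\kappa'=q/(1+q)$. For $LG(1,2)$ we get $\eta=-2\kappa$.
For $LG(2,4)$ we have $\wt q=-q$, the values of $\epsilon_\gamma$ at the two long
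roots cancel, and $\epsilon_\gamma=1$ at the short root. In that case
\[
\eta=\frac{2q}{1+q}-\frac{4q^2}{1-q^2}=4\kappa'-2\kappa.
\]

\begin{prop}
\label{cupprop}
The polynomial $F(u,v)$, evaluated with the product of $QH(T^*LG)$, is equal to the
cup product $c(u)c(v)$.
\end{prop}

\begin{proof}
Let $\Delta_n(u,v)$ be the first expression minus the second. We use induction on
$n$, starting from $\Delta_0=0$. The coefficients of $\Delta_n$ are $W$-invariant,
and divisible by $\hbar$ by Lemma \ref{modh}.

The dominant roots are $\beta=2t_n$ and, if $n\geqslant2$, $\beta=t_n+t_{n-1}$. The
corresponding varieties $X'$ are the Lagrangian Grassmannians of ranks $n'=n-1$ and
$n'=n-2$. On $X'$, the polynomial $c(u)$ restricts to $g(u)$ times the analogous
polynomial for $X'$, where
\[
g(u)=u-t_n\qquad\text{or}\qquad g(u)=(u-t_n)(u-t_{n-1}),
\]
respectively. When $\hbar=-\beta$ we have $(-1)^{\deg g}g(-u-\hbar)=g(u)$, so
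$\ov c(u)$ acquires the same factor $g(u)$. Proposition \ref{restrict} now gives
\[
\rho_\beta(\Delta_n)=g(u)g(v)\,\Delta_{n'}=0.
\]

The coefficient of $u^iv^j$ in $\Delta_n$ has degree $2n-i-j$. If $n\geqslant3$,
this is at most $\dim LG=n(n+1)/2$, and $\Delta_n=0$ by the Vanishing Lemma. If
$n=1$ or $2$, then $2n=\dim LG+1$, and only the constant term of $\Delta_n$ can
survive. For these cases put $\wt u=u+\hbar/2$ and $\wt v=v+\hbar/2$, recall that
$\Omega=\mathrm{Sym}^2S\otimes\C_\hbar$, and note that
\[
\frac{2q}{1-q^2}=\kappa+\kappa',\qquad\frac{2q^2}{1-q^2}=\kappa-\kappa'.
\]

For $n=1$, write $c(u)=\wt u+a$. Then $\ov c(u)=\wt u-a$ and $e(\Omega)=-2a$, and
$a$ differs from $\s_\delta$ by a scalar. We find
$\Delta_1=a*a-a^2+2\hbar\kappa a$, which is zero by (\ref{su}).

For $n=2$, write $c(u)=\wt u^2+a\wt u+b$. Then $\ov c(u)=\wt u^2-a\wt u+b$ and
$e(\Omega)=-4ab$, and again $a-\s_\delta$ is a scalar. The two divided differences
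in (\ref{Fdef}) evaluate to $2a*(\wt u\wt v-b)$ and $2a*(\wt u\wt v+b)$, so
\[
\Delta_2=c(u)*c(v)-c(u)c(v)+2\hbar\kappa\,a\,\wt u\wt v-2\hbar\kappa'\,a*b.
\]
Since $\Delta_2$ does not depend on $u$ and $v$, we obtain
\[
a*a=a^2-2\hbar\kappa a,\qquad a*b=ab,\qquad \Delta_2=b*b-b^2-2\hbar\kappa'ab.
\]
The classical relation $c_1^2-2c_2=t_1^2+t_2^2$ says that $a^2-2b+\hbar a$ is a
scalar. By associativity,
\[
a*(ab)=(a*a)*b=a^2b+2(b*b-b^2)-2\hbar\kappa\,ab
=a^2b+2\Delta_2+(4\kappa'-2\kappa)\hbar\,ab.
\]
Comparing this with (\ref{su}) gives $\Delta_2=0$.
\end{proof}

\noindent
{\bf Example.} For $n=2$ and $t=0$, the relations found in the proof give
\[
\s_1*\s_1=2\s_2+\frac{2q}{1-q}\,\hbar(\hbar-\s_1),\qquad
\s_1*\s_2=\s_{2,1}+\frac{q}{1-q}\,\hbar^2(\hbar-\s_1).
\]
Of all these quantum corrections, only the term $q\hbar^3$ is visible in
$QH^*(LG(2,4))$.

\subsection{Proof of Theorem \ref{lgthm}}
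\label{lgproof}
Formula (\ref{giam2}) follows from Theorem \ref{cominthm}(a) and Proposition
\ref{pfprop}, and (\ref{giam1}) follows from Propositions \ref{tworow} and
\ref{cupprop}. After division by $1-q^2$, equation (\ref{rel}) reads
\begin{equation}
\label{rel2}
F(u,-u)=\varphi_0(u)\varphi_0(-u).
\end{equation}
This holds in $QH(T^*LG)$ by Proposition \ref{cupprop} and the Whitney formula for
the sequence $0\to S\to\C^{2n}\to S^*\to0$.

Let $\cR$ be the quotient of $\Lambda[c_1,\ldots,c_n]$ by (\ref{rel2}). In
$\cR[u,v]$, the polynomial $F(u,v)-\varphi_0(u)\varphi_0(v)$ is divisible by $u+v$.
So the right-hand side of (\ref{giam1}) is a polynomial of degree at most $n$ in
each variable. As $\varphi_k$ is monic of degree $n-k$, formulas (\ref{giam1}) and
(\ref{giam2}) define homogeneous elements $\tau_\l\in\cR$, and the natural map
$\cR\to QH(T^*LG)$ sends $\tau_\l$ to $\s_\l$.

Modulo $t_1,\ldots,t_n$ and $\hbar$, we have $F(u,v)=c(u)c(v)$. The ring $\cR$ then
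becomes $H^*(LG,\Z)\otimes\Z[q,(1-q^2)^{-1}]$ in its classical presentation, and the
$\tau_\l$ become its Schubert basis \cite[\S6]{P}. By the graded Nakayama lemma, the
$\tau_\l$ span $\cR$ over $\Lambda$. Their images are linearly independent, so $\cR$
maps isomorphically onto the $\Lambda$-span of the Schubert classes. \qed

\section{Consequences}
\label{conseq}

\subsection{The limit $\hbar\to\infty$}
\label{limit}
The class $e(\cE_d)$ is a monic polynomial in $\hbar$ of degree $dm$. If we
substitute $q=Q\hbar^{-m}$ in (\ref{product}), with $a,b\in H_T^*(X)$, and set
$\hbar^{-1}=0$, we therefore obtain the product of $QH_T^*(X)$, with quantum
parameter $Q$. This is the Toda limit of \cite{BMO}.

For $LG$ we have $m=n+1$, and $\hbar q\,\ov c(u)$ tends to $Q$. The last divided
difference in (\ref{Fdef}) has degree $2n-1$ in $\hbar$, so its term disappears.
The limit of $F$ is thus
\[
F_\infty(u,v)=c(u)c(v)-Q\,\frac{c(u)-c(v)}{u-v}.
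\]
The identities of Theorem \ref{lgthm} pass to the limit, and the argument of
\S\ref{lgproof} applies with $Q$ in place of $\hbar$. It shows that $QH_T^*(LG)$ is
presented over $\Z[t_1,\ldots,t_n,Q]$ by $F_\infty(u,-u)=\prod_i(t_i^2-u^2)$, with
Giambelli formulas (\ref{giam1}) and (\ref{giam2}) for $F_\infty$.

Now set $t=0$, so that $c_i=\s_i$ and $\varphi_k(u)=u^{n-k}$. Take the coefficient
of $u^{2n-2i}$ in the relation, and the coefficient of $u^{n-i}v^{n-j}$ in
(\ref{giam1}) expanded in powers of $u/v$. The results are
\begin{gather*}
\s_i^2+2\sum_{k=1}^{n-i}(-1)^k\s_{i+k}\s_{i-k}=(-1)^{n-i}\s_{2i-n-1}\,Q,\\
\s_{i,j}=\s_i\s_j+2\sum_{k=1}^{n-i}(-1)^k\s_{i+k}\s_{j-k}
+(-1)^{n+1-i}\s_{i+j-n-1}\,Q.
\end{gather*}
Together with (\ref{giam2}), these are the formulas of \cite[Thm.\ 1]{KT1}.

\subsection{Polynomials in Chern classes}
Classes on $T^*LG$ are often given as polynomials in the $c_k$ for the cup product,
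and not by their Schubert expansions. The following formula converts any such
expression into a polynomial for the quantum product.

\begin{cor}
For even $r$, the cup product $c(u_1)\cdots c(u_r)$ is equal to
\[
\prod_{i<j}\frac{u_j+u_i}{u_j-u_i}\cdot
\Pf\Bigl[\frac{u_j-u_i}{u_j+u_i}\,F(u_i,u_j)\Bigr]_{1\leqslant i<j\leqslant r},
\]
evaluated in $QH(T^*LG)$.
\end{cor}

\begin{proof}
By (\ref{giam1}), the $(i,j)$ entry of the matrix is a scalar plus
$\sum\s_{k,l}\varphi_k(u_i)\varphi_l(u_j)$. The sum and minor summation formulas for
Pfaffians express its Pfaffian as a linear combination, with scalar coefficients,
of the principal Pfaffians of $(\s_{k,l})$. By (\ref{giam2}) and its specialization
at $q=0$, the latter have the same value for the quantum and cup products. So we may
compute with the cup product, the entries being given by Proposition \ref{cupprop}.
The claim is then Schur's identity
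$\Pf[(u_j-u_i)/(u_j+u_i)]=\prod_{i<j}(u_j-u_i)/(u_j+u_i)$.
\end{proof}

\subsection{Orthogonal Grassmannians}
Let $OG=OG(n,2n)$, $n\geqslant2$, be one component of the variety of maximal
isotropic subspaces of a quadratic space with weights $\pm t_i$. The proof of
Proposition \ref{pfprop} applies, with $1+z\sff_0$ now equal to multiplication by
$\exp(z\theta_1\theta_0)$. Hence (\ref{giam2}) holds in $QH(T^*OG)$.

Define $c(u)$ as before; in this case $c_n=\pm t_1\cdots t_n$ is a scalar. Write
$c(u)=c^+(u)+\wt u\,c^-(u)$, where $c^\pm$ are even polynomials in
$\wt u=u+\hbar/2$, and put
\[
F^{\mathrm o}(u,v)=c(u)c(v)+\frac{4\hbar q}{1-q}\cdot uv\cdot
\frac{c^+(u)c^-(v)-c^-(u)c^+(v)}{(u-v)(u+v+\hbar)}.
\]

\begin{prop}
\label{ogprop}
The polynomial $F^{\mathrm o}(u,v)$, evaluated in $QH(T^*OG)$, is the cup product
$c(u)c(v)$. Over $\Q[[q]][t_1,\ldots,t_n,\hbar]$, the ring $QH(T^*OG)$ is presented
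by the generators $c_1,\ldots,c_{n-1}$ and the relations
$F^{\mathrm o}(u,-u)=\prod_i(t_i^2-u^2)$.
\end{prop}

\begin{proof}
For $n=2$ and $n=3$ we have $OG=\bP^{m-1}$, with $m=2$ and $m=4$. Here $X'$ is a
point. The Vanishing Lemma, applied to all differences $a*b-ab$, shows that products
of degree less than $m$ are classical. So $\s_\delta*a-\s_\delta a$ depends only on
$\int_Xa$. In (\ref{su}) we have $\sum\epsilon_\gamma=1$ and $\eta=-m\kappa$, while
$\int_Xe(\Omega)=-m$. Therefore
\[
\s_\delta*a-\s_\delta a=\hbar\kappa\,e(\Omega)\int_Xa.
\]
As $c_{n-1}=2\s_\delta^{m/2}$ modulo the $t_i$, it follows that
$c(u)*c(v)-c(u)c(v)=4\hbar\kappa\,uv\,e(\Omega)$. On the other hand, if
$c(u)=\prod(\wt u+a_i)$, then the last fraction in $F^{\mathrm o}$ equals
$\prod_{i<j}(a_i+a_j)=-e(\Omega)$ in both cases. This proves the first assertion for
$n\leqslant3$.

For $n\geqslant4$ the only dominant root is $t_n+t_{n-1}$, with $X'=OG(n-2,2n-4)$,
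and we argue as in Proposition \ref{cupprop}. The difference of the two sides is
divisible by $uv$, because $c(0)$ is a scalar. Its coefficients thus have degree at
most $2n-2\leqslant n(n-1)/2=\dim OG$, and so they vanish.

The relations now follow from the Whitney formula. Modulo the $t_i$ and $\hbar$ they
give the classical presentation of $H^*(OG,\Q)$, and the graded Nakayama lemma
completes the proof.
\end{proof}

The Schubert classes of $OG$ with at most two parts are explicit polynomials of degree
at most two in the $c_k$ for the cup product \cite{IMN}. Proposition \ref{ogprop}
converts these into quantum Giambelli formulas, and (\ref{giam2}) gives the remaining
classes.

\begin{thebibliography}{AMSS}

\bibitem[AC]{AC} E. Akyildiz and J. B. Carrell :
{\em Cohomology of projective varieties with regular $SL_2$ actions},
Manuscripta Math. {\bf 58} (1987), 473--486.

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su :
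{\em Shadows of characteristic cycles, Verma modules, and positivity of
Chern--Schwartz--MacPherson classes of Schubert cells},
Duke Math. J. {\bf 172} (2023), 3257--3320.

\bibitem[Be]{Be} A. Bertram :
{\em Quantum Schubert calculus}, Adv. Math. {\bf 128} (1997), 289--305.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik and A. Okounkov :
{\em Quantum cohomology of the Springer resolution},
Adv. Math. {\bf 227} (2011), 421--458.

\bibitem[BCP]{BCP} A. S. Buch, P.-E. Chaput and N. Perrin :
{\em Seidel and Pieri products in cominuscule quantum $K$-theory},
arXiv:2308.05307.

\bibitem[BKT1]{BKT1} A. S. Buch, A. Kresch and H. Tamvakis :
{\em Quantum Pieri rules for isotropic Grassmannians},
Invent. Math. {\bf 178} (2009), 345--405.

\bibitem[BKT2]{BKT2} A. S. Buch, A. Kresch and H. Tamvakis :
{\em Quantum Giambelli formulas for isotropic Grassmannians},
Math. Ann. {\bf 354} (2012), 801--812.

\bibitem[CCCL]{CCCL} K. F. Chan, K. Chan, C. H. Chow and C. H. E. Lam :
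{\em Iwahori--Coulomb branches, stable envelopes, and quantum cohomology of
cotangent bundles of flag varieties}, arXiv:2601.19691.

\bibitem[C]{C} C. H. Chow :
{\em On D. Peterson's presentation of quantum cohomology of $G/P$},
arXiv:2210.17382.

\bibitem[F]{F} W. Fulton :
{\em Intersection Theory}, Second edition, Springer-Verlag, Berlin, 1998.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande :
{\em Notes on stable maps and quantum cohomology},
Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997), 45--96.

\bibitem[GRTV]{GRTV} V. Gorbounov, R. Rim\'anyi, V. Tarasov and A. Varchenko :
{\em Quantum cohomology of the cotangent bundle of a flag variety as a Yangian
Bethe algebra}, J. Geom. Phys. {\bf 74} (2013), 56--86.

\bibitem[GP]{GP} T. Graber and R. Pandharipande :
{\em Localization of virtual classes}, Invent. Math. {\bf 135} (1999), 487--518.

\bibitem[G]{G} R. M. Green :
{\em Combinatorics of Minuscule Representations},
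Cambridge Tracts in Math. {\bf 199}, Cambridge Univ. Press, 2013.

\bibitem[I]{I} T. Ikeda :
{\em Schubert classes in the equivariant cohomology of the Lagrangian
Grassmannian}, Adv. Math. {\bf 215} (2007), 1--23.

\bibitem[IKNY]{IKNY} T. Ikeda, T. Kouno, Y. Nakayama and K. Yamaguchi :
{\em Quantum $K$-theory of Lagrangian Grassmannian via parabolic Peterson
isomorphism}, arXiv:2405.17854.

\bibitem[IMN]{IMN} T. Ikeda, L. C. Mihalcea and H. Naruse :
{\em Factorial $P$- and $Q$-Schur functions represent equivariant quantum
Schubert classes}, Osaka J. Math. {\bf 53} (2016), 591--619.

\bibitem[KKP]{KKP} B. Kim, A. Kresch and T. Pantev :
{\em Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee},
J. Pure Appl. Algebra {\bf 179} (2003), 127--136.

\bibitem[KT1]{KT1} A. Kresch and H. Tamvakis :
{\em Quantum cohomology of the Lagrangian Grassmannian},
J. Algebraic Geom. {\bf 12} (2003), 777--810.

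\bibitem[KT2]{KT2} A. Kresch and H. Tamvakis :
{\em Quantum cohomology of orthogonal Grassmannians},
Compositio Math. {\bf 140} (2004), 482--500.

\bibitem[LSX]{LSX} C. Li, C. Su and R. Xiong :
{\em Automorphisms of the quantum cohomology of the Springer resolution and
applications}, arXiv:2304.07173.

\bibitem[MO]{MO} D. Maulik and A. Okounkov :
{\em Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem[MNS]{MNS} L. C. Mihalcea, H. Naruse and C. Su :
{\em Left Demazure--Lusztig operators on equivariant (quantum) cohomology and
K-theory}, Int. Math. Res. Not. (2022); arXiv:2008.12670.

\bibitem[PR]{PR} C. Pech and K. Rietsch :
{\em A Landau--Ginzburg model for Lagrangian Grassmannians, Langlands duality and
relations in quantum cohomology}, arXiv:1304.4958.

\bibitem[P]{P} P. Pragacz :
{\em Algebro-geometric applications of Schur $S$- and $Q$-polynomials},
Lecture Notes in Math. {\bf 1478} (1991), 130--191.

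\bibitem[SW]{SW} P. Spacek and C. Wang :
{\em Canonical Landau--Ginzburg models for cominuscule homogeneous spaces},
arXiv:2410.05070.

\bibitem[Su]{Su} C. Su :
{\em Equivariant quantum cohomology of cotangent bundle of $G/P$},
Adv. Math. {\bf 289} (2016), 362--383; arXiv:1501.07513.

\bibitem[Z]{Z} Y. Zhao :
{\em The Feigin--Odesskii wheel conditions and sheaves on surfaces},
preprint (2019).

\end{thebibliography}
\end{document}
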